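\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Prim}{\mathcal{P}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\field}{\mathbf{k}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Symbols of weight systems and\\ the diagonal of Sinha's spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}\textit{MSC 2020: 57K16}\end{center}

\begin{abstract}
For knots in $\mathbb{R}^3$, the diagonal of Sinha's rational spectral sequence is the algebra of Jacobi diagrams. We show that every non-zero primitive weight system with at least two loops has a non-zero leading term, its symbol, which is a conjugation-invariant polynomial on the Lie algebra of trees that receives Milnor's string link invariants. The symbol remembers the behaviour of the weight system under reversal of the knot. It follows that, in every loop order, Jacobi diagrams are spanned by disjoint wheels joined by a forest carrying no legs. As an application, diagrams with an odd number of legs vanish up to five loops. Whether Vassiliev invariants can detect the orientation of a knot remains open.
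\end{abstract}

\section{Introduction}

Moriya \cite{moriya} and Songhafouo Tsopm\'en\'e \cite{paul} showed that Sinha's spectral sequence for long knots in $\mathbb{R}^3$ collapses over $\Q$. Its part of total degree zero corresponds to the finite type invariants of framed knots. The collapse does not tell us how much these invariants see. The basic test case is whether they can tell a knot from its reverse. If they cannot, they also fail to separate certain prime unoriented knots \cite{kup96}.

Let $\Prim_{g,n}$ be the rational vector space spanned by connected Jacobi diagrams with $g$ loops and $n$ legs, modulo the AS and IHX relations. Reversal acts on it by $(-1)^n$ (see \cite{BN}), and the \textit{odd Vassiliev conjecture} says that $\Prim_{g,n}=0$ for odd $n$. This is elementary for $g\leq 2$. It was proved by Moskovich and Ohtsuki \cite{MO} for $g=3$ and by Kuperberg \cite{kup26} for $g=4$.

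This paper falls short of deciding the conjecture. Its purpose is to prove a structure theorem, valid for all $g\geq2$, which turns a weight system into a function of trees. We first fix some terminology.

\begin{defi}\label{Dtrees}
Let $k\geq1$ and $\field=\Q(u_1,\dots,u_k)$. A \textit{$k$-coloured diagram} is a unitrivalent graph with a cyclic order at each trivalent vertex and a colour $c(a)\in\{1,\dots,k\}$ at each univalent vertex $a$. Every component is required to have a univalent vertex. We call these vertices \textit{leaves}, reserving the word \textit{leg} for elements of $\Prim_{g,n}$. The \textit{degree} is half the number of all vertices. A \textit{strut} is a tree with two leaves, and a \textit{tripod} is a tree with three.

Let $a\neq b$ be leaves of $D$ with the same colour. We denote by $D_{a*b}$ the diagram in which $a$ and $b$ are joined at a new trivalent vertex, whose third edge ends in a new leaf of that colour. The new vertex is oriented as in the STU relation, so that $D_{b*a}=-D_{a*b}$ modulo AS.

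Let $\s_k$ be the $\field$-vector space of $k$-coloured trees modulo AS and IHX, with the bracket
\[
[\tau,\sigma]=\sum_{a\in\tau,\ b\in\sigma,\ c(a)=c(b)}u_{c(a)}^{-1}\,(\tau\sqcup\sigma)_{a*b}.
\]
The symmetric algebra $\Sym(\s_k)$ is spanned by forests. A linear form $F$ on it is \textit{invariant} if, for all trees $\tau,\sigma_1,\dots,\sigma_m$,
\begin{equation}\label{Einvariant}
\sum_{j=1}^m F(\sigma_1\cdots[\tau,\sigma_j]\cdots\sigma_m)=0.
\end{equation}
\end{defi}

If each tree is multiplied by $\prod_a u_{c(a)}$, this bracket becomes the usual bracket of trees. Thus $\s_k$ is Drinfeld's Lie algebra of special derivations \cite{drinfeld}, which is the target of the Milnor invariants of $k$-component string links \cite{HM}. An invariant form supported in one degree is the same as a polynomial on $\s_k$ that is invariant under the adjoint action.

The \textit{skeleton} of a Jacobi diagram is the trivalent graph left after its legs are erased. For $g\geq2$ we use the following description of $\Prim_{g,n}^*$, see \cite[Section 3]{kup26} and \cite{MO}. A weight system $w$ assigns to each skeleton $\Gamma$ with $g$ loops a homogeneous polynomial $w_\Gamma$ of degree $n$ on $H^1(\Gamma;\Q)$. The assignment is natural for isomorphisms and satisfies AS and IHX. In IHX, the three cohomology groups are identified by contracting the middle edges. A leg placed on an edge corresponds to the cohomology class of that edge.

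\begin{defi}\label{Dtype}
Let $w\neq0$. Let $k$ be the largest number of pairwise disjoint cycles in any skeleton $\Gamma$ with $w_\Gamma\neq0$. Let $s$ be the smallest total number of vertices on $k$ disjoint cycles in any such skeleton. We call $(k,s)$ the \textit{type} of $w$.

The \textit{closure} $\Gamma(D)$ of a $k$-coloured diagram $D$ is obtained by attaching the leaves of colour $i$, in some cyclic order, to an oriented circle $C_i$, for each $i$. Each new vertex is oriented as (incoming arc, leaf, outgoing arc). We put $w_{\Gamma(D)}=0$ unless $\Gamma(D)$ is connected and has $g$ loops. We write $u_i(x)=x(C_i)$ for $x\in H^1(\Gamma(D);\Q)$.
\end{defi}

Our main result is the following. Its proof occupies section \ref{Ssymbol}.

\begin{thm}\label{Tsymbol}
Let $g\geq2$, and let $w\in\Prim_{g,n}^*$ be non-zero of type $(k,s)$.
\begin{enumerate}
\item For each $k$-coloured forest $D$ with $s$ leaves, there is a polynomial $F(D)\in\Q[u_1,\dots,u_k]$ such that $w_{\Gamma(D)}=F(D)(u_1,\dots,u_k)$. It does not depend on the cyclic orders used to form the closure.
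\item Put $F=0$ on all other forests. Then $F$ is a non-zero invariant linear form on $\Sym(\s_k)$, supported in degree $g-1$.
\item If $D$ has $r_i$ leaves of colour $i$, then $F(D)$ has the parity of $r_i$ in the variable $u_i$. In particular, if $F(D)\neq0$, the number of trivalent vertices of $D$ is congruent to $n$ modulo $2$.
\end{enumerate}
\end{thm}

We call $F$ the \textit{symbol} of $w$. It gives a spanning set in every loop order.

\begin{cor}\label{Cnormal}
For $g\geq2$, the space $\Prim_{g,n}$ is spanned by diagrams of the following shape. The skeleton is the closure of a forest, all $n$ legs lie on the circles $C_i$, and each circle has an even number of vertices, counting those at the legs.
\end{cor}
\begin{proof}
Let $w\neq0$, and choose $D$ with $F(D)\neq0$. Let $u_1^{n_1}\cdots u_k^{n_k}$ be a monomial occurring in $F(D)$. The class of an edge of $C_i$ takes the value $\pm1$ on $C_i$ and $0$ on the other circles. So $w$ is non-zero on $\Gamma(D)$ with $n_i$ legs placed on $C_i$ for each $i$. By part 3 of the theorem, $n_i+r_i$ is even. Hence no non-zero weight system annihilates all diagrams of the stated shape.
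\end{proof}

\begin{cor}\label{Cbridge}
Fix $g\geq2$. The quotient of $\Prim_{g,n}$ by the diagrams whose skeleton has a bridge has dimension $O(n^{g-2})$.
\end{cor}
\begin{proof}
A skeleton with $g$ disjoint cycles becomes a tree when they are collapsed, so it has a bridge. Therefore a weight system on the quotient has $k\leq g-1$.

Order the finitely many possible types, first by increasing $k$ and then by decreasing $s$. The weight systems of type at most $(k,s)$, together with $0$, form a subspace. Theorem \ref{Tsymbol} embeds the corresponding graded piece in a sum of copies of the space of homogeneous polynomials of degree $n$ in $k$ variables. There is one copy for each forest of degree $g-1$ with $s$ leaves, and the number of these does not depend on $n$.
\end{proof}

By part 3 of Theorem \ref{Tsymbol}, a weight system which detects orientation yields an invariant form supported on forests with an odd number of trivalent vertices. In section \ref{Sodd} we show that no such form exists in degree at most $4$. This gives the following.

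\begin{thm}\label{Todd}
If $g\leq5$ and $n$ is odd, then $\Prim_{g,n}=0$.
\end{thm}

\begin{rem}
Theorem \ref{Tsymbol} cannot prove the odd Vassiliev conjecture by itself. Lin \cite{lin} constructed polynomials in the linking numbers and the triple linking numbers of six-component string links which are linear in the latter and invariant under conjugation. So invariant forms of the odd kind do exist in high degree. We do not know which invariant forms are symbols, and this is the question that remains.
\end{rem}

\begin{rem}
Two ingredients of the proof are standard. Permuting the vertices on a circle modulo diagrams with fewer such vertices is the argument behind the Poincar\'e--Birkhoff--Witt theorem for diagrams \cite{BN}. Carrying a leaf around a circle is the source of the link relations of \cite{BGRT}. Here the circles belong to the skeleton, so carrying a leaf around one of them acts on cohomology by a transvection. What we add is that a polynomial invariant under this transvection is invariant under a whole line of translations.
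\end{rem}

\section{Proof of Theorem \ref{Tsymbol}}\label{Ssymbol}

The definition of the type has the following consequence.

\medskip
\noindent(V)\quad $w_\Gamma=0$ if $\Gamma$ contains $k+1$ disjoint cycles, or $k$ disjoint cycles with fewer than $s$ vertices in total.
\medskip

In particular, $w_{\Gamma(D)}=0$ if the $k$-coloured diagram $D$ has fewer than $s$ leaves. The same holds if $D$ contains a cycle, since such a cycle is disjoint from the circles $C_i$.

Let $a$ and $b$ be consecutive leaves on $C_i$ in a closure $\Gamma$ of $D$, with $a$ preceding $b$. Let $\Gamma'$ be the closure in which they are interchanged. The IHX relation at the arc between them is the STU relation
\begin{equation}\label{Estu}
w_\Gamma-w_{\Gamma'}=w_{\Gamma(D_{a*b})}.
\end{equation}
The identifications of cohomology groups in (\ref{Estu}) preserve the functions $u_1,\dots,u_k$.

For a leaf $a$, let $e_a\in H^1(\Gamma(D);\Q)$ be the class of the edge ending at $a$, oriented towards $a$. This edge lies on none of the circles, so $u_j(e_a)=0$ for all $j$.

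\begin{lem}\label{Lslide}
Let $\Gamma=\Gamma(D)$ be connected with $g$ loops, and let $a$ be a leaf of colour $i$. For $x\in H^1(\Gamma;\Q)$ we have
\[
w_\Gamma(x)-w_\Gamma\bigl(x+\varepsilon\, u_i(x)\,e_a\bigr)=\sum_{b\neq a,\ c(b)=i}w_{\Gamma(D_{a*b})}(x_b).
\]
Here $\varepsilon=\pm1$ depends only on the conventions, and each $x_b$ is a class with $u_j(x_b)=u_j(x)$ for all $j$.
\end{lem}
\begin{proof}
Suppose $a$ is the only leaf of colour $i$. Then its edge is a bridge, so $e_a=0$ and both sides vanish.

Otherwise, move $a$ along $C_i$ in the positive direction, past each of the other leaves in turn, until it returns to its original position. Add up the relations (\ref{Estu}) for these steps. The intermediate closures cancel, and the first and last are both $\Gamma$.

The composite of the identifications used on the way is the homotopy equivalence of $\Gamma$ that drags the end $a$ of an edge once around $C_i$. It acts on homology by $z\mapsto z\pm e_a(z)C_i$, with a sign independent of $a$ and $D$. Hence it acts on cohomology by $x\mapsto x\pm u_i(x)e_a$.
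\end{proof}

\textit{Proof of part 1.} Let $D$ be a forest with $s$ leaves. We may assume that $\Gamma=\Gamma(D)$ is connected with $g$ loops. Each diagram $D_{a*b}$ has $s-1$ leaves, so it contributes zero by (V). Thus (\ref{Estu}) shows that $w_\Gamma$ is unchanged when the leaves on a circle are permuted.

Let $a$ be a leaf of colour $i$. Since $u_i(e_a)=0$, iterating Lemma \ref{Lslide} gives
\[
w_\Gamma\bigl(x+m\,u_i(x)\,e_a\bigr)=w_\Gamma(x)\qquad\text{for all }m\in\mathbb{Z}.
\]
Both sides are polynomials in $m$. Comparing the linear terms gives $u_i\,\partial_{e_a}w_\Gamma=0$. As $u_i$ is a non-zero linear form, we get $\partial_{e_a}w_\Gamma=0$.

It remains to check that the classes $e_a$ span the common kernel of $u_1,\dots,u_k$. A class in this kernel is represented by a cochain that vanishes on the disjoint circles $C_i$. It is therefore a combination of edges of $D$. An inner edge of a tree of $D$ is cohomologous to a combination of edges ending in leaves, by the coboundary of the set of trivalent vertices on one side of it. This proves the claim, so $w_\Gamma$ is a polynomial in $u_1,\dots,u_k$. \qed

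\medskip
\textit{Proof of part 3.} Reverse the orientation of $C_i$. This reverses the cyclic order at $r_i$ vertices, replaces $u_i$ by $-u_i$, and produces another closure of $D$. By AS and part 1,
\[
F(D)(\dots,-u_i,\dots)=(-1)^{r_i}F(D)(\dots,u_i,\dots).
\]
If $F(D)\neq0$, it is homogeneous of degree $n$, so $n\equiv\sum_i r_i=s$ modulo $2$. In a unitrivalent graph, the numbers of univalent and trivalent vertices have the same parity. \qed

\medskip
\textit{Proof of part 2.} The AS and IHX relations inside $D$ are relations among the closures and preserve the $u_i$. So $F$ defines a linear form on $\Sym(\s_k)$. A connected closure with $g$ loops has $2g-2$ vertices, so $F$ is supported in degree $g-1$.

Choose a skeleton $\Gamma$ with $w_\Gamma\neq0$ that has $k$ disjoint cycles with $s$ vertices in total. Deleting the edges of these cycles leaves a $k$-coloured diagram $D$ with $s$ leaves. It is a forest by (V), and $F(D)\neq0$. Hence $F\neq0$.

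We now prove (\ref{Einvariant}). Put $D=\tau\sqcup\sigma_1\sqcup\dots\sqcup\sigma_m$. Every term of (\ref{Einvariant}) vanishes unless $D$ has $s+1$ leaves and $\Gamma=\Gamma(D)$ is connected with $g$ loops, so we assume this. For a leaf $a$ of $\tau$ put
\[
\delta_a=\sum_{b\notin\tau,\ c(b)=c(a)}F(D_{a*b})\ \in\ \Q[u_1,\dots,u_k].
\]
If $b$ lies in $\tau$, then $D_{a*b}$ contains a cycle and contributes zero. By part 1, the right-hand side of Lemma \ref{Lslide} is therefore $\delta_a(u(x))$. This value does not change when a multiple of $e_a$ is added to $x$. Iterating the lemma gives
\[
w_\Gamma\bigl(x+m\,\varepsilon\,u_{c(a)}(x)\,e_a\bigr)=w_\Gamma(x)-m\,\delta_a(u(x))\qquad\text{for all }m\in\mathbb{Z},
\]
and hence $\partial_{e_a}w_\Gamma=-\varepsilon\,\delta_a/u_{c(a)}$.

Finally, $\sum_{a\in\tau}e_a=0$. If $\tau$ is a strut, the two terms are the same edge with opposite orientations. Otherwise the sum is, up to sign, the coboundary of the set of trivalent vertices of $\tau$. It follows that $\sum_{a\in\tau}\delta_a/u_{c(a)}=0$, which is (\ref{Einvariant}). \qed

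\section{Proof of Theorem \ref{Todd}}\label{Sodd}

A wheel with an odd number of legs equals its own negative, so we may assume $2\leq g\leq5$. Suppose $w\neq0$ and $n$ is odd. The symbol $F$ is then supported on forests of degree $g-1\leq4$ with a fixed odd number $T$ of trivalent vertices.

A tree with $t$ trivalent vertices has degree $t+1$. So there are two possibilities. Either $T=1$, and the forests consist of a tripod and at most two struts, or $T=3$, and they consist of a single tree with five leaves. The next two lemmas exclude both.

\begin{lem}\label{Ltripod}
An invariant form vanishes on all forests made of one tripod and $E$ struts, for $E\leq2$.
\end{lem}
\begin{proof}
Let $Y_{ijm}$ be the tripod with colours $i,j,m$. It is antisymmetric in the indices. Introduce a variable $l_{ij}=l_{ji}$ for the strut with colours $i,j$, and put
\[
P^{ijm}=\sum_G F(Y_{ijm}\cdot G)\,\frac{l^G}{G!}.
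\]
Here $G$ runs over multisets of $E$ struts, and $G!$ is the product of the factorials of the multiplicities. Apply (\ref{Einvariant}) with $\tau$ the strut of colours $i\neq j$ and with all the $\sigma$'s struts. We obtain
\begin{equation}\label{Etripod}
\sum_{m\neq i,j}\Bigl(\frac{l_{im}}{u_i}-\frac{l_{jm}}{u_j}\Bigr)P^{ijm}=0.
\end{equation}
The linear forms in parentheses are linearly independent. So $P^{ijm}$ lies in the ideal generated by those with index different from $m$.

Consider $P^{123}$, and for $p\geq4$ put
\[
\alpha_p=\frac{l_{1p}}{u_1}-\frac{l_{2p}}{u_2},\qquad \beta_p=\frac{l_{2p}}{u_2}-\frac{l_{3p}}{u_3}.
\]
Then $P^{123}$ lies in each of the ideals $(\alpha_p)_p$, $(\beta_p)_p$ and $(\alpha_p+\beta_p)_p$. The forms $\alpha_p,\beta_p$ are linearly independent, so the first two ideals intersect in their product. Hence $P^{123}=0$ if $E\leq1$.

If $E=2$, then $P^{123}=\sum_{p,q}c_{pq}\alpha_p\beta_q$ with $c_{pq}\in\field$. Membership in the third ideal gives $c_{pq}=-c_{qp}$. The same argument applies to every triple of colours. In particular, every variable occurring in $P^{ijm}$ has exactly one of its indices in $\{i,j,m\}$.

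Suppose $c_{pq}\neq0$, so that $p\neq q$. We compute the coefficient of $l_{13}\,l_{1p}\,l_{3q}$ in (\ref{Etripod}) for $(i,j)=(1,2)$. The term $m=3$ contributes $-c_{pq}/(u_1^2u_3)$. The only other term that could contribute is $m=p$, through a monomial $l_{13}l_{3q}$ of $P^{12p}$. There is no such monomial, because neither $3$ nor $q$ belongs to $\{1,2,p\}$. This is a contradiction. So $P^{123}=0$, and likewise for every triple.
\end{proof}

\begin{lem}\label{Lfive}
An invariant form vanishes on every single tree with five leaves.
\end{lem}
\begin{proof}
We write trees as pairings $\langle X,X'\rangle$ of Lie words in the colours, and abbreviate $[[[a,b],c],d]$ to $[a,b,c,d]$. A \textit{cherry} is a pair of leaves adjacent to the same vertex.

For a tree $\sigma$ with four leaves, let $\sigma_{i,j}$ be the sum of the trees obtained by replacing one leaf of colour $i$ with $[i,j]$. Apply (\ref{Einvariant}) to $\sigma$ and the strut of colours $i\neq j$. We obtain
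\begin{equation}\label{Efive}
u_i^{-1}F(\sigma_{i,j})+u_j^{-1}F(\sigma_{j,i})=0.
\end{equation}
Suppose a tree has a cherry whose two colours $i,j$ each occur only once in the tree. Then it has the form $\sigma_{i,j}$ with $\sigma_{j,i}=0$, so $F$ vanishes on it. We now go through the possible multiplicities of the colours.

\smallskip
\textit{Five different colours.} Every such tree has a cherry of the kind just described.

\smallskip
\textit{Colours $a,a,b,c,d$.} These trees are spanned by the pairings of $d$ with the words $[b,c,a,a]$, $[b,a,a,c]$ and $[b,a,c,a]$. The first has the cherry $\{b,c\}$, and the second has the cherry $\{c,d\}$. Moreover
\[
[b,[[c,a],a]]=[b,c,a,a]-2[b,a,c,a]+[b,a,a,c],
\]
and the pairing of the left-hand side with $d$ has the cherry $\{b,d\}$. So $F$ vanishes on all three.

\smallskip
\textit{Colours $a,a,b,b,c$.} These trees are spanned by $\langle c,[a,[b,[a,b]]]\rangle$. For $\sigma=\langle[a,b],[a,b]\rangle$, the element $\sigma_{a,c}$ is $\pm2$ times this tree, and $\sigma_{c,a}=0$. So $F$ vanishes by (\ref{Efive}).

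\smallskip
\textit{Colours $a,b,c,c,c$.} These trees are spanned by $\langle[a,c,c,c],b\rangle$. This is $\sigma_{a,c}$ for $\sigma=\langle[a,c,c],b\rangle$. The element $\sigma_{c,a}$ has colours $a,a,c,c,b$, so $F$ vanishes on it by the previous case. Again (\ref{Efive}) applies.

\smallskip
\textit{At most two colours.} If four leaves have the same colour, the tree is zero by AS. The trees with colours $a,a,a,b,b$ are spanned by $\langle[b,a,a,a],b\rangle$, which equals its own negative.
\end{proof}

By Lemmas \ref{Ltripod} and \ref{Lfive} the symbol $F$ is zero, contradicting part 2 of Theorem \ref{Tsymbol}. This proves Theorem \ref{Todd}. \qed

\begin{thebibliography}{99}
\bibitem{BN} D. Bar-Natan, \textit{On the Vassiliev knot invariants}, Topology 34 (1995), 423--472.
\bibitem{BGRT} D. Bar-Natan, S. Garoufalidis, L. Rozansky and D. P. Thurston, \textit{The \AA rhus integral of rational homology 3-spheres II: invariance and universality}, Selecta Math. 8 (2002), 341--371.
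\bibitem{drinfeld} V. G. Drinfeld, \textit{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$}, Leningrad Math. J. 2 (1991), 829--860.
\bibitem{HM} N. Habegger and G. Masbaum, \textit{The Kontsevich integral and Milnor's invariants}, Topology 39 (2000), 1253--1289.
\bibitem{kup96} G. Kuperberg, \textit{Detecting knot invertibility}, J. Knot Theory Ramifications 5 (1996), 173--181.
\bibitem{kup26} G. Kuperberg, \textit{Odd Vassiliev invariants vanish at four loops}, arXiv:2608.11334.
\bibitem{lin} X.-S. Lin, \textit{Finite type link-homotopy invariants}, arXiv:math/0012095.
\bibitem{moriya} S. Moriya, \textit{Multiplicative formality of operads and Sinha's spectral sequence for long knots}, Kyoto J. Math. 55 (2015), 17--27.
\bibitem{MO} D. Moskovich and T. Ohtsuki, \textit{Vanishing of 3-loop Jacobi diagrams of odd degree}, arXiv:math/0511602.
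\bibitem{paul} P. A. Songhafouo Tsopm\'en\'e, \textit{Formality of Sinha's cosimplicial model for long knots spaces and the Gerstenhaber algebra structure of homology}, Algebr. Geom. Topol. 13 (2013), 2193--2205.
\end{thebibliography}
\end{document}
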